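\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Interior of images of Cantor sets: a short proof]{Interior of sums and continuous images of Cantor sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung and Lai showed that every Cantor set $K_1\subset\R^d$ has a companion Cantor set $K_2$ such that $H(\alpha,K_1,K_2)$ contains a fixed ball for all $\alpha$ near a given parameter. Here $H$ is a given $C^1$ map with invertible partial Jacobians. They proved the same for the sums $g(K_1)+K_2$, with $g$ near a given local diffeomorphism. We give a short, self-contained proof of both theorems. It consists of two compactness arguments, one on the unit sphere and one on the family of perturbations, joined by the mean value theorem. The proof also allows Lipschitz perturbations, and it needs only one non-zero directional derivative in the variable belonging to $K_1$.
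\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.} By a {\bf Cantor set} we mean a non-empty compact subset of $\R^d$ which is totally disconnected and has no isolated points. Such a set has empty interior, but the sum of two of them may contain a ball. This note concerns the following question.

\medskip

{\bf (Qu):} Given a Cantor set $K_1$, however thin, is there a Cantor set $K_2$ such that $K_1+K_2$ contains a ball, and still contains it when $K_1$ is slightly deformed?

\medskip

On the line, the Newhouse gap lemma \cite{PT} gives a positive answer if $K_1$ has positive thickness. Simon and Taylor \cite{ST} carried the thickness method over to the non-linear images
$$
H(\alpha,K_1,K_2)=\{H(\alpha,x,y): x\in K_1,\ y\in K_2\}.
$$
For an arbitrary Cantor set $K_1\subset\R$, Talagrand \cite{Tal} and Erd\H{o}s, Kunen and Mauldin \cite{EKM} found a compact null set whose sum with $K_1$ has interior, but without stability under deformation. Shmerkin and Yavicoli \cite{SY} obtained null sets that serve a whole family of deformations, under a mild lower bound on the size of $K_1$.

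\medskip

Jung and Lai \cite{JL} answered {\bf (Qu)} and its non-linear version for all Cantor sets in all dimensions. They applied the result to the topological Erd\H{o}s similarity problem of \cite{GLW} and to pinned distance sets. Jung and Taylor \cite{JT} later used it to study distance trees. We know of no proof other than the original one, which for general $d$ occupies Sections 3--7 of \cite{JL}.

\subsection{Main contribution of this paper.} We give a short proof of the two main theorems of \cite{JL}. As usual, a $C^1$ map on a set that is not open is understood to be given on an open neighborhood of that set. For a map $H(\alpha,x,y)$, we write $J_{H,1}$ and $J_{H,2}$ for its Jacobian matrices in $x$ and in $y$. The cube with center $a$ and side $\varepsilon$ is denoted by $\mathtt{Q}_\varepsilon(a)$.

\begin{theorem}[{\cite[Theorem 1.1]{JL}}]\label{thm-H}
Let $\Lambda\subset\R^N$ and $Q_1,Q_2\subset\R^d$, with $\alpha_0\in\Lambda^\circ$ and $Q_2^\circ\ne\varnothing$. Suppose that $H:\Lambda\times Q_1\times Q_2\to\R^d$ is $C^1$ and that $J_{H,1}$ and $J_{H,2}$ are invertible. Then every Cantor set $K_1\subset Q_1$ admits a Cantor set $K_2\subset Q_2$ and an $\varepsilon>0$ with
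\begin{equation}\label{eq-H}
\Bigg(\bigcap_{\alpha\in\mathtt{Q}_\varepsilon(\alpha_0)}H(\alpha,K_1,K_2)\Bigg)^{\circ}\ne\varnothing.
\end{equation}
\end{theorem}

The statement printed in \cite{JL} mentions only $J_{H,2}$. The invertibility of $J_{H,1}$ is used in its proof \cite[Section 5.1]{JL} and is stated in the one-dimensional version \cite[Theorem 2.6]{JL}. With no condition on $J_{H,1}$ the statement is false. Indeed, if $H(\alpha,x,y)=Ax+y$ for any singular matrix $A$, and $K_1\subset\ker A$, then $H(\alpha,K_1,K_2)=K_2$ has empty interior. Our proof needs much less than invertibility: it is enough that $J_{H,1}v\neq0$ at one point, for one vector $v$ supplied by $K_1$ (Theorem \ref{thm-local}). The assumptions $Q_1\subset Q_2$ and $Q_1^\circ\neq\varnothing$ of \cite{JL} have been weakened to $Q_2^\circ\ne\varnothing$.

\medskip

For the second theorem, let $C^1(\R^d)$ be the space of $C^1$ maps from $\R^d$ to itself. It carries a metric $\mathsf{d}$ for which convergence means locally uniform convergence of the maps and of their Jacobians. Let $C^1_{\mathsf{inv}}(\R^d)$ be the set of those $g$ whose Jacobian $J_g$ is everywhere invertible.

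\begin{theorem}[{\cite[Theorem 1.3]{JL}}]\label{thm-sum}
For every Cantor set $K_1\subset\R^d$ and every $g_0\in C^1_{\mathsf{inv}}(\R^d)$, there are a Cantor set $K_2$ and an $\varepsilon>0$ with
$$
\Bigg(\bigcap_{\mathsf{d}(g,g_0)<\varepsilon}\big(g(K_1)+K_2\big)\Bigg)^{\circ}\ne\varnothing.
$$
\end{theorem}

Both theorems come down to finding one Cantor set that meets $g(K_1)$ for all $g$ near a given map. This reduction is taken from Simon and Taylor \cite{ST}. From Jung and Lai we take the shape of the solution: in suitably rotated coordinates, it is a product of Cantor sets with very small gaps. They compute the gaps from a $(d+1)$-ary tree of subsets of $K_1$, in which siblings are separated by comparable amounts in all coordinates. This requires a containment lemma for such trees, estimates for the separations after a perturbation, and a proof that every Cantor set contains such a tree after a rotation \cite[Theorems 3.4, 5.1 and 7.4]{JL}.

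\medskip

Our idea is to let compactness of the family of perturbations choose the gaps. Then only a qualitative property is needed: no coordinate of $g$ is constant on a non-empty open subset of the Cantor set. One pair of points in each open subset is enough to witness this. A finite cover of the unit sphere shows that, on a suitable part of $K_1$, these pairs can all be taken nearly parallel to one vector $v$. It remains to point the image of $v$ along the diagonal $(1,\dots,1)$. No tree is extracted from $K_1$, no separation constants appear, and the argument is the same in every dimension.

\medskip

Sections \ref{sec-direction} and \ref{sec-bisection} contain the two compactness arguments. The main theorems are proved in Section \ref{sec-proof}. In Section \ref{sec-appl}, which is not needed for the proof, we check that both applications in \cite{JL} are retained.

\section{Direction lemma}\label{sec-direction}

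A {\bf piece} of a Cantor set $K$ is a non-empty subset that is both open and closed in $K$. Pieces are again Cantor sets, and they form a base for the topology of $K$. A {\bf direction} of a set $P$ is a unit vector $(a-b)/|a-b|$ with $a,b\in P$ and $a\ne b$. We write $B_\delta(x)$ for the open Euclidean ball of radius $\delta$ about $x$.

\begin{definition}\label{def-persistent}
A unit vector $v$ is {\bf persistent} for $K$ at $x_0\in K$ if, for every $\delta>0$, there is a piece $P\subset B_\delta(x_0)$ of $K$ such that every piece of $P$ has a direction in $B_\delta(v)$.
\end{definition}

\begin{lemma}[Direction lemma]\label{lem-direction}
A Cantor set $K\subset\R^d$ has a persistent vector at each of its points.
\end{lemma}

\begin{proof}
Suppose there is none at $x_0$. Then each unit vector $v$ has a radius $\delta(v)>0$ such that every piece of $K$ inside $B_{\delta(v)}(x_0)$ contains a piece with no direction in $B_{\delta(v)}(v)$. Cover the unit sphere by finitely many balls $B_{\delta(v_i)}(v_i)$, $1\le i\le m$, and take a piece $P_0$ lying in all the balls $B_{\delta(v_i)}(x_0)$. Choose in turn pieces $P_0\supset P_1\supset\dots\supset P_m$ such that $P_i$ has no direction in $B_{\delta(v_i)}(v_i)$. Then $P_m$ has no direction at all. So it consists of a single point, which is isolated in $K$, a contradiction.
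\end{proof}

\begin{remark}
Persistent vectors belong to the paratingent of $K$ at $x_0$ in the sense of Bouligand \cite{Bou}. Passing to smaller and smaller pieces is a finite form of the usual Baire category argument.
\end{remark}

\section{Bisection lemma in $\R^d$}\label{sec-bisection}

All cubes are parallel to the axes, and $\pi_1,\dots,\pi_d$ are the coordinate functions on $\R^d$.

\begin{lemma}[Bisection lemma]\label{lem-bisection}
Let $P$ be a Cantor set and $Q\subset\R^d$ an open cube. Let $\mathcal{F}$ be a family of continuous maps $g:P\to Q$ which is compact in the uniform norm. Suppose that no function $\pi_j\circ g$, with $g\in\mathcal{F}$ and $1\le j\le d$, is constant on a piece of $P$. Then there is a Cantor set $C\subset Q$ which meets $g(P)$ for every $g\in\mathcal{F}$.
\end{lemma}

\begin{proof}
We construct sets $V_0\supset V_1\supset\cdots$ such that $V_n$ is a union of $2^{nd}$ open cubes with disjoint closures, and $V_n$ meets $g(P)$ for every $g\in\mathcal{F}$. Put $V_0=Q$, and suppose that $V_n$ is given.

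\medskip

\noindent\textit{Bisect.} Replace each cube of $V_n$ by the $2^d$ open cubes obtained by halving its sides, and call their union $W$. The set $V_n\setminus W$ lies in finitely many hyperplanes $\{\pi_j=s\}$. For $g\in\mathcal{F}$, the preimage of each of these hyperplanes is closed and contains no piece, so it is nowhere dense in $P$. Finitely many nowhere dense sets cannot cover the non-empty open set $g^{-1}(V_n)$. Hence $g(P)$ meets $W$.

\medskip

\noindent\textit{Shrink.} For $0<t<1$, let $W_t$ be obtained by scaling each cube of $W$ about its center by the factor $t$. The sets
$$
\{g\in\mathcal{F}: g(P)\cap W_t\ne\varnothing\},\qquad 0<t<1,
$$
are open in $\mathcal{F}$, increase with $t$, and cover $\mathcal{F}$. By compactness, one of them is all of $\mathcal{F}$. Put $V_{n+1}=W_t$ for this $t$, and note that $\overline{V_{n+1}}\subset V_n$.

\medskip

Let $C=\bigcap_n\overline{V_n}\subset Q$. Each closed cube of one generation contains $2^d$ disjoint closed cubes of the next, with less than half the side, so $C$ is a Cantor set. For $g\in\mathcal{F}$, the compact sets $g(P)\cap\overline{V_n}$ are non-empty and decreasing. Their intersection $g(P)\cap C$ is therefore non-empty.
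\end{proof}

\begin{remark}\label{rem-bisection}
(1) At each step $t$ may be taken as close to $1$ as we like. So $C$, and with it the set $K_2$ in each theorem below, can be given positive Lebesgue measure, as in \cite{JL}.

(2) The lemma is in the spirit of a theorem of Kelley \cite{Kel}, extended by Levin and Rogers \cite{LR}, on zero-dimensional compact sets that meet every fiber of an open map. Shrinking an open set by compactness is a standard device in that subject. We do not use those results, which concern disjoint fibers, whereas the sets $g(P)$ overlap.
\end{remark}

\section{Proof of the main theorems}\label{sec-proof}

For a map $f$ from a set $E\subset\R^d$ to $\R^d$, let $\|f\|_E$ be the larger of $\sup_E|f|$ and the Lipschitz constant of $f$ on $E$. If $f$ is $C^1$ on a ball $B$, then by convexity
\begin{equation}\label{eq-norm}
\|f\|_B\le\sup_B|f|+\sup_B\|J_f\|.
\end{equation}
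The two lemmas combine into the following robust intersection theorem.

\begin{theorem}\label{thm-robust}
Let $v$ be persistent for a Cantor set $K$ at $x_0$, and let $B$ be an open ball about $x_0$. Let $g_0:B\to\R^d$ be $C^1$ with $J_{g_0}(x_0)v\ne0$, and let $U$ be a neighborhood of $g_0(x_0)$. Then there are $\delta>0$ and a Cantor set $C\subset U$ such that
$$
g(K\cap B)\cap C\ne\varnothing\quad\text{for all } g:B\to\R^d \text{ with } \|g-g_0\|_B\le\delta.
$$
\end{theorem}

\begin{proof}
After an orthogonal change of coordinates in the target, $J_{g_0}(x_0)v$ is a positive multiple of $(1,\dots,1)$. Let $Q\subset U$ be an open cube centered at $g_0(x_0)$. By continuity, there is $\delta>0$ such that $B_\delta(x_0)\subset B$ and
\begin{equation}\label{eq-delta}
\operatorname{dist}\big(g_0(x),\R^d\setminus Q\big)>\delta,\qquad \pi_j\big(J_{g_0}(x)u\big)>\delta
\end{equation}
for all $x\in B_\delta(x_0)$, $u\in B_\delta(v)$ and $1\le j\le d$. Take the piece $P\subset B_\delta(x_0)$ given by Definition \ref{def-persistent}, and set
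$$
\mathcal{F}=\{g:P\to\R^d:\ \|g-g_0\|_P\le\delta\}.
$$
This family is closed, bounded and equicontinuous, so it is compact in the uniform norm by the Arzel\`a--Ascoli theorem. By \eqref{eq-delta}, its members map $P$ into $Q$.

Every piece of $P$ contains points $a\ne b$ with $(a-b)/|a-b|\in B_\delta(v)$. The segment between them lies in $B_\delta(x_0)$, so \eqref{eq-delta} and the mean value theorem give $\pi_j(g_0(a)-g_0(b))>\delta|a-b|$ for every $j$. Hence, for all $g\in\mathcal{F}$,
$$
\pi_j\big(g(a)-g(b)\big)\ \ge\ \pi_j\big(g_0(a)-g_0(b)\big)-\delta|a-b|\ >\ 0.
$$
Thus no $\pi_j\circ g$ is constant on a piece of $P$, and Lemma \ref{lem-bisection} gives a Cantor set $C\subset Q$ meeting $g(P)$ for all $g\in\mathcal{F}$. Since $\|g-g_0\|_B\le\delta$ implies $g|_P\in\mathcal{F}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sum}]
Fix $x_0\in K_1$ and, by Lemma \ref{lem-direction}, a persistent vector $v$ at $x_0$. As $J_{g_0}(x_0)v\neq0$, Theorem \ref{thm-robust} applies with $B=B_1(x_0)$ and $U=\R^d$, and gives $\delta$ and $C$. By \eqref{eq-norm}, there is $\varepsilon>0$ such that $\mathsf{d}(g,g_0)<\varepsilon$ implies $\|g-g_0\|_B\le\delta/2$. For such $g$ and for $|c|<\delta/2$, we have $\|(g-c)-g_0\|_B\le\delta$, so $g(x)-c\in C$ for some $x\in K_1$. With $K_2=-C$, this says that $B_{\delta/2}(0)\subset g(K_1)+K_2$.
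\end{proof}

\subsection{Images under general $C^1$ maps.} We prove Theorem \ref{thm-H} in the following stronger form.

\begin{theorem}\label{thm-local}
Let $H:\Lambda\times Q_1\times Q_2\to\R^d$ be $C^1$, with $\alpha_0\in\Lambda^\circ$ and $y_0\in Q_2^\circ$. Let $v$ be persistent for a Cantor set $K_1\subset Q_1$ at $x_0$. Suppose that, at the point $(\alpha_0,x_0,y_0)$, the matrix $J_{H,2}$ is invertible and $J_{H,1}v\ne0$. Then \eqref{eq-H} holds for some Cantor set $K_2\subset Q_2$ and some $\varepsilon>0$.
\end{theorem}

\begin{proof}
Let $c_0=H(\alpha_0,x_0,y_0)$. The implicit function theorem gives a $C^1$ map $(c,\alpha,x)\mapsto g_{c,\alpha}(x)$, defined near $(c_0,\alpha_0,x_0)$, with
$$
H\big(\alpha,x,g_{c,\alpha}(x)\big)=c,\qquad g_{c_0,\alpha_0}(x_0)=y_0.
$$
Its domain contains $Z\times\overline{B}$ for some compact neighborhood $Z\subset\R^d\times\Lambda$ of $(c_0,\alpha_0)$ and some open ball $B$ about $x_0$. The map $g_0=g_{c_0,\alpha_0}$ satisfies
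$$
J_{g_0}(x_0)v=-J_{H,2}^{-1}J_{H,1}v\ne0.
$$
So Theorem \ref{thm-robust}, with $U=Q_2^\circ$, gives $\delta>0$ and a Cantor set $K_2\subset Q_2$. By \eqref{eq-norm} and the uniform continuity of $g_{c,\alpha}(x)$ and $J_{g_{c,\alpha}}(x)$ on $Z\times\overline{B}$, there is $\varepsilon>0$ such that $\|g_{c,\alpha}-g_0\|_B\le\delta$ for all $(c,\alpha)\in\mathtt{Q}_\varepsilon(c_0)\times\mathtt{Q}_\varepsilon(\alpha_0)\subset Z$. For each such pair there is $x\in K_1\cap B$ with $y=g_{c,\alpha}(x)\in K_2$, and then $H(\alpha,x,y)=c$. Hence $\mathtt{Q}_\varepsilon(c_0)\subset H(\alpha,K_1,K_2)$ for all $\alpha\in\mathtt{Q}_\varepsilon(\alpha_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-H}]
Take any $x_0\in K_1$ and $y_0\in Q_2^\circ$. Lemma \ref{lem-direction} gives a persistent vector $v$ at $x_0$, and $J_{H,1}v\ne0$ because $J_{H,1}$ is invertible. Now apply Theorem \ref{thm-local}.
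\end{proof}

\section{Applications}\label{sec-appl}

Both results of this section are due to Jung and Lai, and we follow their deductions.

\subsection{Topological Erd\H{o}s similarity problem.} Gallagher, Lai and Weber \cite{GLW} proved the next statement for affine maps.

\begin{corollary}[{\cite[Theorem 8.1]{JL}}]
For every Cantor set $K\subset\R^d$, some dense $G_\delta$ subset of $\R^d$ contains none of the sets $g(K)$ with $g\in C^1_{\mathsf{inv}}(\R^d)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-direction}, Theorem \ref{thm-robust} and \eqref{eq-norm}, each $g_0\in C^1_{\mathsf{inv}}(\R^d)$ has an open neighborhood and a Cantor set that meets $g(K)$ for all $g$ in that neighborhood. Since $C^1(\R^d)$ is a separable metric space, countably many of these neighborhoods cover $C^1_{\mathsf{inv}}(\R^d)$. Remove the corresponding Cantor sets from $\R^d$. By Baire's theorem, what remains is the required dense $G_\delta$ set.
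\end{proof}

\subsection{Pinned distance sets.} For the map $H$ used in this application, $J_{H,1}$ has rank one. So Theorem \ref{thm-H} does not cover it when $d\ge2$, but Theorem \ref{thm-local} does.

\begin{corollary}[{\cite[Theorem 8.2]{JL}}]
For all $d\ge1$ and $1<p<\infty$, there is a Cantor set $K\subset\R^{2d}$ of Hausdorff dimension $d$ such that $0\in K$ and $\{\|z\|_p:z\in K\}$ contains an interval.
\end{corollary}

\begin{proof}
Let $Q_1=Q_2=(0,\infty)^d$ and, with no dependence on $\alpha$, let
$$
H(x,y)=\big(\|x\|_p^p+\|y\|_p^p,\ y_2,\dots,y_d\big).
$$
Take a Cantor set $K_1\subset Q_1$ of Hausdorff dimension zero on a line parallel to the first basis vector $e_1$. Then $e_1$ is persistent at every point of $K_1$. Moreover, $J_{H,1}e_1=px_1^{p-1}e_1\ne0$ and $\det J_{H,2}=py_1^{p-1}\ne0$. By Theorem \ref{thm-local} and Remark \ref{rem-bisection}(1), $H(K_1,K_2)$ has interior for some Cantor set $K_2\subset Q_2$ of positive measure. The first coordinate of $H$ shows that $\{\|z\|_p:z\in K_1\times K_2\}$ contains an interval. By the product inequality for dimensions \cite[Chapter 7]{Fal},
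$$
d=\dim_H K_2\le\dim_H(K_1\times K_2)\le\dim_H K_1+\overline{\dim}_B K_2=d.
$$
Let $K$ be the union of $K_1\times K_2$ and a disjoint Cantor set of Hausdorff dimension zero containing the origin.
\end{proof}

\end{document}
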